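\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cslices}{\mathcal{S}_c}
\newcommand{\rel}{\trianglelefteq}
\newcommand{\srel}{\vartriangleleft}
\newcommand{\notrel}{\ntrianglelefteq}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Ordering Slices of Planar Lagrangians without Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Eiseman, Lima, Sabloff, and Traynor proved that Lagrangian cobordism
  partially orders the connected negative slices of flat-at-infinity
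  Lagrangian planes in $\rr^4$, that figure-8 slices are ordered by
  area, and that certain slices are incomparable. All three statements
  are deduced here from one application of Gromov's theorem that
  $\rr^4$ contains no closed exact Lagrangian. The rest of the proof is
  an elementary collar lemma and an explicit family of cobordisms.
\end{abstract}

\maketitle

% ********************
\section{Introduction}
\label{sec:intro}

Arnold's immersed Lagrange cobordisms \cite{arnold} define an
equivalence relation. Embedded cobordisms between curves in parallel
hyperplanes of $\rr^4$ behave differently, since they have a preferred
direction. Eiseman, Lima, Sabloff, and Traynor \cite{elst} expressed
this by showing that such cobordisms define a partial order that is not
total. The purpose of this paper is to give a short proof of their
theorem.

Equip $\rr^4$ with the symplectic form
$dx_1\wedge dy_1+dx_2\wedge dy_2=-d\lambda$, where
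$$\lambda=y_1\,dx_1-x_2\,dy_2 .$$
Lagrangians are smooth embedded surfaces, and $L$ is \textbf{exact} if
$\lambda|_L$ is exact. A \textbf{flat-at-infinity planar} Lagrangian is
one that is diffeomorphic to $\rr^2$ and equal to the $x_1x_2$-plane
outside a compact set. For $I\subset\rr$, let $L_I=L\cap\{y_2\in I\}$,
and regard $L_a=L_{\{a\}}$ as a subset of $x_1y_1x_2$-space. The level
$a$ is \textbf{generic} if $L$ is transverse to $\{y_2=a\}$ and
$L_{[a-\epsilon,a+\epsilon]}$ is compact for some $\epsilon>0$. A
\textbf{negative slice} is a link $L_a$, where $a<0$ is a generic level
of a flat-at-infinity planar Lagrangian $L$.

Two links are \textbf{equivalent} if they differ by $\varphi\times\id$,
with $\varphi$ a compactly supported area-preserving diffeomorphism of
the $x_1y_1$-plane. Let $\cslices$ be the set of equivalence classes of
connected negative slices, the empty slice included.

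\begin{defn}[\cite{elst}]
  Write $S\srel S'$ if $S=L_a$ and $S'=L_b$ for generic levels $a<b<0$
  of a single flat-at-infinity planar Lagrangian $L$. Two classes are
  related by $\srel$ if they have representatives that are, and by
  $\rel$ if they are equal or related by $\srel$.
\end{defn}

Say that two links \textbf{have the same diagram} if, after an
equivalence, they can be parametrized as
$(\gamma,h),(\gamma,\tilde h)\colon Z\to\rr^2\times\rr$, where the
heights $h$ and $\tilde h$ order each fiber of $\gamma$ in the same
way. No genericity of the multiple points is assumed. The diagram
$8^+(A)$ is a figure-8 with a positive crossing and two lobes of area
$A$. The ``caterpillar'' $C^{+-+}(A,B,B)$ is a row of four lobes of
areas $A,B,B,A$, joined at crossings of signs $+,-,+$. Each of these
symbols names a single diagram, because a planar isotopy between
self-transverse immersed circles that matches regions of equal area can
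be replaced by an area-preserving one \cite[Theorem~1.1]{karlsson},
whose Hamiltonian may then be cut off. We write $\wt D$ for an
arbitrary link with diagram $D$.

\begin{thm}[{\cite[Theorem~1.4]{elst}}] \label{thm:main}
  \leavevmode
  \begin{enumerate}
  \item If $0<A<B$, then $[\wt 8^+(A)]\rel[\wt 8^+(B)]$ and
    $[\wt 8^+(B)]\notrel[\wt 8^+(A)]$.
  \item For all $A,B>0$,
    $$[\wt 8^+(A)]\notrel[\wt C^{+-+}(A,B,B)]\quad\text{and}\quad
      [\wt C^{+-+}(A,B,B)]\notrel[\wt 8^+(A)].$$
  \item The relation $\rel$ is a partial order on $\cslices$.
  \end{enumerate}
\end{thm}

The proof in \cite{elst} uses the Eliashberg--Polterovich unknottedness
theorem \cite{ep}, the existence and uniqueness of generating families,
the four slice capacities of Sabloff and Traynor \cite{st}, and
Morse-theoretic computations of those capacities. The closest later
work is that of Datta \cite{datta}. She removed \cite{ep} from the
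gluing of cobordisms, and proved antisymmetry for a related order by
identifying the two ends of a cobordism and applying a theorem of
Gromov. Her obstructions for specific diagrams, including the growth of
figure-8 curves, come from a separate analysis of compactness,
transversality, and boundary points for moduli spaces of holomorphic
disks with corners.

We keep Datta's closing-up argument (Proposition~\ref{prop:no-loop}).
Our main simplification is that no other obstruction is needed: each
cobordism excluded by parts (1) and (2) can be completed to a cobordism
from a figure-8 to itself. This removes both the capacities and the
moduli spaces, and leaves the following classical fact as the only
rigidity result in the proof.

\begin{thm}[Gromov {\cite[\S0.4]{gromov}}] \label{thm:gromov}
  No nonempty compact Lagrangian without boundary in $T^*\rr^2$ is
  exact.
\end{thm}

Section~\ref{sec:rel} proves a collar lemma, which handles gluing and
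changes of the $x_2$-coordinate together. Section~\ref{sec:constr}
constructs the cobordisms that we need. Parts (1) and (2) of
Theorem~\ref{thm:main} are proved in Section~\ref{sec:obstr}, and part
(3) in Section~\ref{sec:po}.

% ********************
\section{Collars and Relations}
\label{sec:rel}

% *****
\subsection{Replacing a Collar}

Versions of the following lemma for equal slices appear in
\cite{elst, datta}. We require only equal diagrams, using the fact that
the heights compatible with a diagram form a convex set.

\begin{lem} \label{lem:collar}
  Let $a$ be a generic level of Lagrangians $L$ and $M$, and suppose
  that $L_a$ and $M_a$ have the same diagram. Then $L$ can be
  re-embedded as a Lagrangian that coincides with $M$ at all levels
  near $a$. The modification preserves $y_2$, takes place at levels
  arbitrarily close to $a$, and preserves exactness.
\end{lem}

\begin{proof}
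  Take $a=0$. We first dispose of the equivalence $\varphi\times\id$ as
  in \cite{elst}. The map $\varphi$ is generated by a compactly
  supported time-dependent Hamiltonian $H$ on the plane. If $\sigma$ is
  a narrow bump function equal to $1$ near $0$, then the time-one map
  of $\sigma(y_2)H$ preserves $y_2$ and equals $\varphi\times\id$ near
  level $0$. After applying it to $L$, we may parametrize $L_0$ and
  $M_0$ by $(\gamma,h)$ and $(\gamma,\tilde h)$ as in
  Section~\ref{sec:intro}.

  The map $\gamma$ is an immersion: if $\partial_{x_2}$ were tangent to
  $L$ at a point, the Lagrangian condition would force $dy_2|_L=0$
  there. Let $s$, $\nu$, $\kappa$ be its arclength, left unit normal,
  and curvature. For small $p$, define
  $\iota(s,p)=\gamma(s)+r\nu(s)$, where $r$ is the small solution of
  $p=r-\kappa(s)r^2/2$. Then $\iota^*(dx_1\wedge dy_1)=ds\wedge dp$.
  Consequently every function $f(s,t)$ with $f_s$ small defines a
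  Lagrangian immersion
  \begin{equation} \label{eqn:graph}
    (x_1,y_1)=\iota(s,f_s),\qquad x_2=-f_t,\qquad y_2=t .
  \end{equation}

  Near level $0$, the surface $L$ has this form. Indeed, the
  projections of its slices lift through $\iota$ to graphs $p=p(s,t)$.
  The form $p\,ds-x_2\,dt$ is closed and restricts to zero on
  $\{t=0\}$, so it equals $df$ for some $f=t\,k(s,t)$, with
  $k(s,0)=-h(s)$. Likewise, $M$ is given by $t\,\tilde k(s,t)$, with
  $\tilde k(s,0)=-\tilde h(s)$.

  The maps $e_\theta=(\gamma,h+\theta(\tilde h-h))$ are embeddings for
  $\theta\in[0,1]$, and hence for $\theta\in[-\delta,1]$ for some
  $\delta>0$. Choose $\rho$, supported in $(-1,1)$, with $\rho(t)=t$
  near $0$ and $-\delta\le\rho'\le1$. Replace $f$ by
  $$f+\epsilon\,\rho(t/\epsilon)\,(\tilde k-k).$$
  This function equals $t\tilde k$ near $t=0$ and equals $f$ for
  $|t|\ge\epsilon$. For $|t|\le\epsilon$, the slice of
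  \eqref{eqn:graph} at level $t$ is within $O(\epsilon)$ of
  $e_{\rho'(t/\epsilon)}$ in the $C^1$ norm. Embeddings are $C^1$-open
  and the family $e_\theta$ is compact. So for small $\epsilon$ every
  slice is embedded, and therefore so is the new surface.

  Finally, the closed form $\iota^*(y_1dx_1)-p\,ds$ can be written as
  $\mu+dv$, with $\mu$ pulled back from $Z$ and $v=v(s,p)$. Thus
  \eqref{eqn:graph} pulls $\lambda$ back to $\mu+d(f+v(s,f_s))$, which
  we have changed by the differential of a compactly supported
  function.
\end{proof}

\begin{cor} \label{cor:lifts}
  If $S\srel T$, and the links $S'$ and $T'$ have the same diagrams as
  $S$ and $T$ respectively, then $S'\srel T'$.
\end{cor}

\begin{proof}
  Any link $(\gamma,h)$ with $\gamma$ immersed occurs at a generic
  level of some Lagrangian: take $f=-th(s)$ in \eqref{eqn:graph}, with
  $t$ small. Insert translates of these collars for $S'$ and $T'$ using
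  Lemma~\ref{lem:collar}.
\end{proof}

% *****
\subsection{The Definition of $\prec$}

It is convenient to work with a weaker relation that ignores the
topology of the cobordism.

\begin{defn}
  A \textbf{cobordism} from a diagram $D$ to a diagram $D'$ is an exact
  Lagrangian $L$ with generic levels $a<b$ such that $L_{[a,b]}$ is
  compact, $L_a$ has diagram $D$, and $L_b$ has diagram $D'$. If one
  exists, we write $D\prec D'$.
\end{defn}

Only a neighborhood of $L_{[a,b]}$ matters, so we may take $L$ to be
bounded. We may also prescribe $a$ and $b$, since the maps
$(x_2,y_2)\mapsto(x_2/c,\,cy_2+m)$ with $c>0$ preserve $\lambda$ and
all diagrams. A planar Lagrangian is exact, so $\srel$ implies $\prec$.
In particular, $\emptyset\prec D$ whenever $D$ is the diagram of a
negative slice.

\begin{lem} \label{lem:glue}
  Suppose that $D_1\prec D_2\prec D_3$. If $D_2$ is connected, or more
  generally if its components lie in distinct components of the first
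  cobordism, then $D_1\prec D_3$.
\end{lem}

\begin{proof}
  Let the cobordisms be $L$ and $M$, with $D_2$ at level $b$ in both.
  Make them agree near that level by Lemma~\ref{lem:collar}, and form
  $L_{(-\infty,b]}\cup M_{[b,\infty)}$. Near the seam, primitives of
  $\lambda$ on $L$ and on $M$ differ by a locally constant function. By
  hypothesis, adding a constant on each component of $L$ makes them
  agree.
\end{proof}

% ********************
\section{Constructions of Slices and Cobordisms}
\label{sec:constr}

Our cobordisms come from fronts with two sheets that meet along cusps.
Building Lagrangians from fronts or from moving plane curves is a
standard technique; see \cite{sauvaget, lin}. In our case one formula
suffices.

% *****
\subsection{Profiles}

A \textbf{profile} is a pair $(g,\beta)$ of smooth functions on $\rr$
such that $0$ is a regular value of $g$, the set $\{g\ge0\}$ is
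compact, and $\beta$ is supported in $\{g>0\}$. On $\{g\ge0\}$, put
$$w=\tfrac23g^{3/2}+\beta .$$
Let $K(g,\beta)$ be the diagram formed by the graphs $y_1=-w'(x_1)$ and
$y_1=w'(x_1)$, the first passing over the second. The graphs join
smoothly at the zeros of $g$, where $\pm\sqrt g$ is a parameter. They
cross at the critical points of $w$ in $\{g>0\}$. A nondegenerate
maximum gives a positive crossing, and a nondegenerate minimum a
negative one. The area of a lobe is the absolute change in $2w$ across
it.

\begin{exam} \label{exam:profiles}
  Define $\alpha$ by $A=\frac43\alpha^{3/2}$. Below, $\alpha'$
  corresponds to $A'$ in the same way.
  \begin{enumerate}
  \item For any $c>0$ and $x_0$, we have
    $K(\alpha-c(x-x_0)^2,0)=8^+(A)$.
  \item Let $g=\alpha-\eta(x^2-1)^2$, with $\eta\in(0,\alpha)$ so small
    that $B_0=A-\frac43(\alpha-\eta)^{3/2}$ is less than $B$. Choose
    $\beta\le0$, supported in $(-1,1)$, with $x\beta'(x)\ge0$ and
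    $2\beta(0)=B_0-B$. The critical points of $2w$ in $\{g>0\}$ are
    $-1,0,1$. They are nondegenerate, with values $A$, $A-B$, $A$.
    Hence $K(g,\beta)=C^{+-+}(A,B,B)$.
  \end{enumerate}
\end{exam}

\begin{lem} \label{lem:compare}
  Let $(g_0,\beta_0)$ and $(g_1,\beta_1)$ be profiles. Suppose that
  $g_0<g_1$ on $\{g_0\ge0\}$, that $\beta_0\le\beta_1$, and that
  $\beta_1$ is supported in $\{g_0>0\}$. Then
  $K(g_0,\beta_0)\prec K(g_1,\beta_1)$.
\end{lem}

\begin{proof}
  By lowering $g_0$ where it is negative, we may assume that $g_0<g_1$
  everywhere. Let $G=(1-t)g_0+tg_1$ and $E=(1-t)\beta_0+t\beta_1$. Here
  $x$ ranges over a bounded open interval containing $\{g_1\ge0\}$, and
  $t$ over a small neighborhood of $[0,1]$. Since $G_t>0$, the equation
  $u^2=G(x,t)$ defines a smooth surface. On this surface $E$ vanishes
  near $\{u=0\}$, so the following map to $\rr^4$ is smooth:
  \begin{equation} \label{eqn:model}
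    \begin{aligned}
      x_1&=x, & y_1&=-uG_x-\sgn(u)E_x,\\
      x_2&=uG_t+\sgn(u)E_t,\qquad & y_2&=t .
    \end{aligned}
  \end{equation}
  It is injective, since $(x,t)$ determines $|u|$, and $x_2$ has the
  sign of $u$. It is an immersion, since $(x,t)$ are local coordinates
  where $u\ne0$, and $u=x_2/G_t$ near $\{u=0\}$. It pulls $\lambda$
  back to
  $$-u\,dG-\sgn(u)\,dE=-d\bigl(\tfrac23u^3+\sgn(u)E\bigr),$$
  so its image is an exact Lagrangian. The function $t$ is proper on
  the surface, and is critical only where $G=G_x=0$. Thus the levels
  $0$ and $1$ are generic, and they have the required diagrams.
\end{proof}

\begin{lem} \label{lem:open}
  Let $(g,\beta)$ be a profile and $D$ a diagram.
  \begin{enumerate}
  \item If $K(g,\beta)\prec D$, then $K(g+\delta,\beta)\prec D$ for all
    small $\delta>0$.
  \item If $D\prec K(g,\beta)$, then $D\prec K(g-\delta,\beta)$ for all
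    small $\delta>0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  With $G=g+t$ and $E=\beta$, the surface \eqref{eqn:model} has diagram
  $K(g+t,\beta)$ at each level $t$ near $0$. Use Lemma~\ref{lem:collar}
  to insert it as the collar of the relevant end, and move that end
  inward by $\delta$.
\end{proof}

% *****
\subsection{Figure-8 Curves and Caterpillars}

The first construction below is a variant of one in \cite{st}. The
third is the key to part (2) of Theorem~\ref{thm:main}: it uses an
arbitrary filling of the caterpillar, about which we need to know
nothing.

\begin{prop} \label{prop:constr}
  Let $A,B>0$ and $C=C^{+-+}(A,B,B)$.
  \begin{enumerate}
  \item If $A<A'$, then $\wt 8^+(A)\srel\wt 8^+(A')$.
  \item If $A<A'$, then $C\prec 8^+(A')$.
  \item If $0<A'<A$ and $\emptyset\prec C$, then $8^+(A')\prec C$.
  \end{enumerate}
\end{prop}

\begin{proof}[Proof of Part (1)]
  Fix $N>\alpha'+1$. Choose a compactly supported smooth $q\le0$ on
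  $\rr^2$ that equals $x_1^2+x_2^2-N$ on the disk
  $x_1^2+x_2^2\le N-1$ and exceeds $-1$ elsewhere. Let $\chi(x_2)$ be
  compactly supported and equal to $1$ on the support of $q$, with
  $x_2\chi'(x_2)\le0$. Set
  $$F(x_1,x_2)=\chi(x_2)\int_0^{x_2}q(x_1,s)\,ds .$$
  The graph of $dF$ is flat-at-infinity and planar. Off the disk,
  $y_2=F_{x_2}\ge q>-1$. Over the disk, $y_1=2x_1x_2$ and
  $y_2=x_1^2+x_2^2-N$. So the levels $\alpha-N<\alpha'-N<-1$ are
  generic, with diagrams $K(\alpha-x^2,0)=8^+(A)$ and
  $K(\alpha'-x^2,0)=8^+(A')$. Now apply Corollary~\ref{cor:lifts}.
\end{proof}

\begin{proof}[Proof of Part (2)]
  Write $C=K(g,\beta)$ as in Example~\ref{exam:profiles}. We have
  $\beta\le0$, and $g\le\alpha<\alpha'-cx^2$ on $\{g\ge0\}$ for small
  $c>0$. Apply Lemma~\ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Part (3)]
  We place a growing figure-8 beside the filling, and then absorb it
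  into the left lobe of the caterpillar. Keep the profile $(g,\beta)$
  of $C$. By Lemma~\ref{lem:open}, there is a positive
  $\delta<\min\{\alpha-\alpha',\alpha-\eta\}$ with
  $\emptyset\prec K(g-\delta,\beta)$. After an equivalence, the top of
  this cobordism projects onto the two graphs that define
  $K(g-\delta,\beta)$. Lemma~\ref{lem:compare} gives a second
  cobordism, from $8^+(A')=K(\alpha'-x^2,0)$ to
  $K(\alpha-\delta-x^2,0)$. Put the two between the same levels, and
  translate the second by $-R$ in $x_1$ so that it lies entirely to the
  left of the first. Their disjoint union shows that
  $$8^+(A')\prec K(g_0,\beta),\qquad
    g_0=\max\{\alpha-(x+R)^2,\ g\}-\delta,$$
  where $g_0$ is smoothed within the region where it is negative.

  Let $\psi$ be a diffeomorphism of $\rr$ that is the identity on
  $[-1,\infty)$ and squeezes $[-R-\sqrt\alpha,-1]$ into a neighborhood
  of $-1$ on which $g>\alpha-\delta$. Put $g_1=g\circ\psi$. This
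  replaces $w$ by $w\circ\psi$, so $K(g_1,\beta)=C$. Moreover,
  $g_0<g_1$ on $\{g_0\ge0\}$: to the left of $-1$ we have
  $g_0\le\alpha-\delta<g_1$, and to the right we have $g_0=g_1-\delta$.
  Hence $K(g_0,\beta)\prec C$ by Lemma~\ref{lem:compare}. The two
  components of $K(g_0,\beta)$ lie in different pieces of the disjoint
  union, so Lemma~\ref{lem:glue} gives $8^+(A')\prec C$.
\end{proof}

% ********************
\section{Obstructions to Cobordisms}
\label{sec:obstr}

% *****
\subsection{Closing Up a Cobordism}

We now give our only obstruction. The argument is Datta's
\cite{datta}, arranged so that it needs Gromov's theorem only in
$T^*\rr^2$.

\begin{prop} \label{prop:no-loop}
  No nonempty connected diagram $D$ satisfies $D\prec D$.
\end{prop}

\begin{proof}
  Suppose that $L$ is such a cobordism, with levels $a<b$, and let
  $\tau$ be translation by $b-a$ in $y_2$. By Lemma~\ref{lem:collar},
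  we may modify $L$ near level $b$ so that it agrees there with
  $\tau(L)$. Write $\lambda|_L=dz$. Since $\tau^*\lambda=\lambda$ and
  $L_a$ is connected, $z\circ\tau-z$ equals a constant $m(b-a)$ near
  $L_a$. Translating $L$ by $m$ in $x_2$ replaces $z$ by $z-my_2$, so
  we may assume that $m=0$.

  Now $L_{[a,b]}$ and $z$ both descend to $\rr^4/\tau$, giving a
  compact exact Lagrangian without boundary. This quotient is
  $T^*(\rr\times S^1)$, with base coordinates $(x_1,y_2)$ and
  tautological form $\lambda$. Since $\rr\times S^1$ is diffeomorphic
  to $\rr^2\setminus\{0\}$, the quotient is identified with an open
  subset of $T^*\rr^2$ by a map preserving tautological forms. This
  contradicts Theorem~\ref{thm:gromov}.
\end{proof}

Together with Lemma~\ref{lem:glue}, this gives:

\begin{cor} \label{cor:asym}
  No nonempty connected diagrams satisfy $D\prec D'\prec D$.
\end{cor}

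% *****
\subsection{Proof of Theorem~\ref{thm:main}(1) and (2)}

In both parts the two diagrams are different, so only $\srel$ has to be
excluded.

\begin{proof}[Proof of Part (1)]
  Proposition~\ref{prop:constr}(1) gives
  $\wt 8^+(A)\srel\wt 8^+(B)$, and Corollary~\ref{cor:asym} rules out
  the reverse relation.
\end{proof}

\begin{proof}[Proof of Part (2)]
  Let $C=C^{+-+}(A,B,B)$. If $\wt 8^+(A)\srel\wt C$, then
  Lemma~\ref{lem:open} gives $8^+(A')\prec C$ for some $A'>A$. But
  $C\prec8^+(A')$ by Proposition~\ref{prop:constr}(2), contradicting
  Corollary~\ref{cor:asym}.

  If $\wt C\srel\wt 8^+(A)$, then Lemma~\ref{lem:open} gives
  $C\prec8^+(A')$ for some $A'<A$. Since $\wt C$ is a negative slice,
  $\emptyset\prec C$. Hence $8^+(A')\prec C$ by
  Proposition~\ref{prop:constr}(3), and we reach the same
  contradiction.
\end{proof}

% ********************
\section{The Partial Order on $\cslices$}
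\label{sec:po}

It remains to prove Theorem~\ref{thm:main}(3). Reflexivity holds by
definition. A flat-at-infinity planar Lagrangian is connected and meets
$\{y_2=0\}$, so $S\srel\emptyset$ forces $S=\emptyset$. Antisymmetry
follows from this remark and Corollary~\ref{cor:asym}. For
transitivity, we exchange disks as in \cite{elst}.

\begin{proof}[Proof of Transitivity]
  Suppose that $L_a\srel L_b$ and $M_c\srel M_d$ are realized by
  flat-at-infinity planar Lagrangians $L$ and $M$, where $L_b$ and
  $M_c$ are connected and equivalent. If they are empty, then so is
  $L_a$, and there is nothing to prove. Otherwise $L_{(-\infty,b]}$ and
  $M_{(-\infty,c]}$ are compact subsurfaces of planes, each bounded by
  one circle, and so they are disks. Translate $L$ by $c-b$ in $y_2$,
  and use Lemma~\ref{lem:collar} to make it agree with $M$ near level
  $c$. Call the result $L'$. The Lagrangian
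  $$L'_{(-\infty,c]}\cup M_{[c,\infty)}$$
  is obtained from $M$ by replacing one compact disk with another, so
  it is flat-at-infinity and planar. Its slices at the generic levels
  $a+c-b<d<0$ are $L_a$ and $M_d$. Thus $L_a\srel M_d$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{arnold}
V.~I. Arnold, \emph{Lagrange and Legendre cobordisms. I}, Funct. Anal.
Appl. \textbf{14} (1980), 167--177.

\bibitem{datta}
I.~Datta, \emph{Lagrangian cobordisms between enriched knot diagrams},
arXiv:2112.10015.

\bibitem{elst}
P.~Eiseman, J.~D. Lima, J.~M. Sabloff, and L.~Traynor, \emph{A partial
ordering on slices of planar Lagrangians}, J. Fixed Point Theory Appl.
\textbf{3} (2008); arXiv:0808.1281.

\bibitem{ep}
Y.~Eliashberg and L.~Polterovich, \emph{Local Lagrangian $2$-knots are
trivial}, Ann. of Math. (2) \textbf{144} (1996), 61--76.

\bibitem{gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds},
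Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{karlsson}
C.~Karlsson, \emph{Area preserving isotopies of self transverse
immersions of $S^1$ in $\rr^2$}, Ark. Mat. \textbf{51} (2013);
arXiv:1601.07284.

\bibitem{lin}
F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic
Geom. \textbf{14} (2016); arXiv:1309.5101.

\bibitem{st}
J.~M. Sabloff and L.~Traynor, \emph{Obstructions to the existence and
squeezing of Lagrangian cobordisms}, J. Topol. Anal. \textbf{2} (2010);
arXiv:0808.1274.

\bibitem{sauvaget}
D.~Sauvaget, \emph{Curiosit\'es lagrangiennes en dimension $4$}, Ann.
Inst. Fourier (Grenoble) \textbf{54} (2004).

\end{thebibliography}

\end{document}
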